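\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Dense orbits of hyperbolic automorphisms in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Zariski dense orbit conjecture for all cohomologically
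hyperbolic automorphisms of projective fourfolds, over any algebraically
closed field of characteristic zero. The main new case is the one where
the first and third dynamical degrees coincide. There, invariant surfaces
of unbounded degree can be Zariski dense, and arithmetic degrees do not
detect them. We show that in every dimension $\geq 3$ the invariant
surfaces of such an automorphism cannot cover the algebraic points.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a dominant rational self-map of an irreducible variety $X$ over
an algebraically closed field $k$. The dynamical Rosenlicht theorem of
J.~Bell, D.~Ghioca and Z.~Reichstein~\cite{BGR} shows that invariant
rational functions separate orbit closures away from countably many
proper subvarieties. If $k$ is uncountable and $k(X)^f=k$, it follows that
some orbit is dense; see also \cite{AC,BRS}. If $k$ is countable, the
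exceptional subvarieties could a priori contain every $k$-point. The
following conjecture of A.~Medvedev and T.~Scanlon
\cite[Conjecture 7.14]{MS}, which extends one of
S.-W.~Zhang~\cite{Zh}, says that they do not.

\begin{conjecture}\label{conj}
If $k$ has characteristic zero and $k(X)^f=k$, then some $x\in X(k)$ has a
well-defined, Zariski dense orbit.
\end{conjecture}

Let $f$ be an automorphism of a projective variety of dimension $n$, and
let $H$ be ample. The dynamical degrees of $f$ are the numbers
\[ \lambda_i=\lim_{m\to\infty}\big((f^m)^*H^i\cdot H^{n-i}\big)^{1/m},
\qquad 0\leq i\leq n. \]
One calls $f$ \emph{cohomologically hyperbolic} if one of them is strictly
larger than all the others. By the product formula~\cite{DN}, this
implies $k(X)^f=k$.

\begin{theorem}\label{thm.four}
Let $k$ be an algebraically closed field of characteristic zero, and let
$f$ be a cohomologically hyperbolic automorphism of an irreducible
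projective fourfold $X$ over $k$. Then the points of $X(k)$ with Zariski
dense orbit form a Zariski dense set.
\end{theorem}

No assumption is made on the singularities or the birational type of $X$.
Periodic hypersurfaces are finite in number, so the theorem follows
from the next one, which holds in all dimensions.

\begin{theorem}\label{thm.main}
Let $k$ be as above, and let $f$ be a cohomologically hyperbolic
automorphism of an irreducible projective $k$-variety $X$ of dimension
$n\geq3$. Then the points of $X(k)$ whose orbit closure has dimension at
least $3$ form a Zariski dense set.
\end{theorem}

We comment on the context and on the proof.

\smallskip
(1) E.~Amerik~\cite{Am} showed that a map of infinite order has an
infinite orbit over $\overline\Q$. Conjecture~\ref{conj} is known in the
presence of a fixed point with multiplicatively independent
multipliers~\cite{ABR}, for abelian varieties~\cite{GS}, and for
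endomorphisms of smooth projective surfaces~\cite{Xie}. Y.~Matsuzawa and
L.~Wang~\cite{MW} proved it over $\overline\Q$ for cohomologically
hyperbolic birational maps of threefolds. The closest result to ours is
that of Matsuzawa and J.~Xie~\cite{MX}, who proved it over $\overline\Q$
for birational maps with $\lambda_3<\lambda_1$. Together with
Theorem~\ref{thm.four}, it settles the conjecture over $\overline\Q$ for
automorphisms of projective fourfolds, except when
$\lambda_1=\lambda_2=\lambda_3$; see Corollary~\ref{cor.degrees}.

\smallskip
(2) The method of \cite{MW,MX} is to find a point whose height grows
faster than it could on a proper invariant subvariety. A recent argument
of Z.~Xu~\cite{Xu} uses Hilbert irreducibility to compare topological
degrees instead. For a fourfold automorphism with $\lambda_1=\lambda_3$,
there may be a Zariski dense family of invariant surfaces on which $f$ has
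the same first dynamical degree and the same topological degree as on
$X$. These surfaces may even contain all points over the field of
definition; see Examples~\ref{ex1} and~\ref{ex2}. The case
$\lambda_1=\lambda_3<\lambda_2$ includes every automorphism of positive
entropy of a hyper-K\"ahler fourfold~\cite{Og}.

\smallskip
(3) We do not bound the degrees of the invariant surfaces. We bound their
complexity inside one $p$-adic residue class. Let $y$ be a periodic point
of long period, and let $x$ be an unramified point $p$-adically close to
$y$. Suppose that the orbit closure $Z$ of $x$ is an irreducible surface.
The dynamical degree of a surface automorphism limits the number of
singular points off the periodic curves, in any characteristic
(Section~\ref{sect.surfaces}). Since the orbit of $y$ is long, the
normalized model of $Z$ is therefore smooth at the reduction of $x$
(Section~\ref{sect.smooth}). From this we deduce that $Z$ passes through
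$y$ (Section~\ref{sect.near}), a dynamical analogue of the theorem of
J.~Tate and J.~F.~Voloch~\cite{TV}. The same residue class of the model
then contains a second periodic point, of bounded period, and this
restricts the direction of $x$ as seen from $y$
(Section~\ref{sect.conclusion}).

\smallskip
(4) Working $p$-adically near a periodic point is the idea of~\cite{ABR}.
We also use the interpolation of orbits by $p$-adic arcs \cite{BGT,Po},
Xie's device of imposing conditions at several places at once~\cite{Xie},
and theorems of J.~Blanc and S.~Cantat~\cite{BC} and of
B.~Bhatt~\cite{Bh}.

\smallskip
(5) We do not prove Conjecture~\ref{conj} in general. We know no analogue
of Proposition~\ref{prop.bounded} in higher dimension, and
Lemma~\ref{lem.component} requires $f$ to be regular rather than
birational.

\section{Automorphisms of surfaces}\label{sect.surfaces}

Let $h$ be an automorphism of an irreducible projective surface $S$ over
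an algebraically closed field of any characteristic. It lifts to the
minimal resolution $\widetilde S$ of the normalization of $S$. Its
dynamical degree $\lambda=\lambda(h)$ is the spectral radius of $h_*$ on
$\mathrm{NS}(\widetilde S)$.

Assume $\lambda>1$. We recall some standard consequences of the Hodge
index theorem; see \cite{BC,Ca14}. The only eigenvalues of $h_*$ off the
unit circle are $\lambda$ and $\lambda^{-1}$. They are simple and Galois
conjugate, and they have nef eigenvectors $\theta^+$ and $\theta^-$. The
class $\theta=\theta^++\theta^-$ has positive square. The irreducible
curves orthogonal to $\theta$ have linearly independent classes, and they
are exactly the periodic curves of $\widetilde S$. We write $S^\circ$ for
the complement in $S$ of the periodic curves.

\begin{proposition}\label{prop.bounded}
For each $\lambda>1$ there are integers $b=b(\lambda)$ and
$b_1,b_2,\dots$ with the following property. Let $S$ be a normal
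projective surface over an algebraically closed field, and let $h$ be an
automorphism of $S$ with $\lambda(h)=\lambda$.

\smallskip
(a) $S^\circ$ has at most $b$ singular points.

\smallskip
(b) In characteristic zero, consider the fixed points of $h^m$ in
$S^\circ$ whose $h$-orbit has more than $b$ elements. Their number,
counted with multiplicity, is at most $b_m$.
\end{proposition}

\begin{lemma}\label{lem.rational}
If $S$ is rational, there is a birational map $S\dashrightarrow\bbP^2$
such that $h$ becomes a Cremona transformation of bounded degree, and
$\theta$ is the pull-back of a class on a blow-up $T$ of $\bbP^2$ at a
bounded number of points. Both bounds depend only on $\lambda$.
\end{lemma}

\begin{proof}
By \cite[Theorem C]{BC}, $h$ is conjugate to a Cremona transformation
$\sigma$ of degree at most $\delta=e^{18}\lambda^{345}$. The direct limit
of the N\'eron--Severi groups of the blow-ups of $\bbP^2$ has an
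orthogonal basis consisting of the class $e_0$ of a line and the
exceptional classes $e_q$, where $q$ runs over all proper and infinitely
near points. After scaling,
\[ \theta^\pm=e_0-\sum_q m_q^\pm e_q,\qquad 0\leq m_q^\pm\leq1. \]
The two sums are Galois conjugate, so they have the same finite support
$\Sigma$. Since $\theta^+$ is nef, $\Sigma$ contains the predecessors of
each of its points. Let $T$ be the blow-up of $\Sigma$. We have to bound
$|\Sigma|$.

Let $\Sigma_0$ and $\Sigma_1$ be the sets of base points of $\sigma$ and
$\sigma^{-1}$. Each has at most $3\delta$ elements. Let $V_i$ be the span
of $e_0$ and the $e_q$ with $q\in\Sigma_i$. Then $\sigma_*$ restricts to an
isometry $\Pi\colon V_0\to V_1$, whose matrix has integer entries bounded
by $\delta$. For $q\notin\Sigma_0$ we have $\sigma_*e_q=e_{\sigma(q)}$,
where $q\mapsto\sigma(q)$ is a bijection onto the complement of
$\Sigma_1$, and
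\[ m^\pm_{\sigma(q)}=\lambda^{\mp1}m^\pm_q. \]
Hence $\Sigma$ is a disjoint union of at most $3\delta$ chains
$q,\sigma(q),\dots,\sigma^l(q)$, each starting in $\Sigma_1$ and ending in
$\Sigma_0$. Let $\theta_i^\pm$ be the projection of $\theta^\pm$ to $V_i$,
so that $\Pi\theta_0^\pm=\lambda^{\pm1}\theta_1^\pm$.

Suppose that $|\Sigma|\to\infty$ along a sequence of examples with the
same $\lambda$. Number the points of $\Sigma_0$ and $\Sigma_1$ and pass to
a subsequence. We may assume that $\Pi$ and the endpoints of the chains
are constant, and that each chain is either \emph{short} (of constant
length) or \emph{long} (of length tending to infinity). We may also assume
that $\theta_i^-$ converges to some $\xi_i=e_0-\sum\xi_{i,q}e_q$, for
$i=0,1$. Then $\Pi\xi_0=\lambda^{-1}\xi_1$, and $\xi_{1,q}=0$ if $q$ is
the start of a long chain.

Now fix one example in the sequence. As $\Pi$ is an isometry,
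$\theta_0^+\cdot\xi_0=\theta_1^+\cdot\xi_1$, that is,
\[ \sum_{q\in\Sigma_0}m_q^+\xi_{0,q}=\sum_{q\in\Sigma_1}m_q^+\xi_{1,q}. \]
A short chain contributes the same amount to both sides. A long chain
contributes zero on the right. Since $m_q^+>0$ on $\Sigma$ and
$\xi_{0,q}\geq0$, we get $\xi_{0,q}=0$ at the end of every long chain.

Thus $\xi_0$ and $\xi_1$ are the projections of a single class $\xi$ with
$\sigma_*\xi=\lambda^{-1}\xi$. Its coefficients form geometric
progressions along the short chains and vanish at all other points $q$.
We have $\xi^2=\xi\cdot\theta^-=0$, so $\xi=\theta^-$ by the Hodge index
theorem. This is absurd, because $m_q^->0$ on the long chains.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.bounded}]
If $S$ is rational, let $T$ be as in Lemma~\ref{lem.rational}. Otherwise
let $T$ be the minimal model of $S$. By \cite[Theorem B]{BC} it is an
abelian, K3 or Enriques surface, and $h$ acts on it regularly. In both
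cases $\theta$ comes from $T$, and the Picard number of $T$ is at most
some $b=b(\lambda)$.

Take a smooth projective surface $V$ with birational morphisms to
$\widetilde S$ and $T$. Let $C\subset V$ be the union of the curves
orthogonal to $\theta$. It contains every curve contracted in $S$ or in
$T$. For $s\in S^\circ$, the fiber $V_s$ is either a point outside $C$ or
a connected component of $C$. If $V_s$ maps to a point $t\in T$, it is
therefore the whole fiber over $t$. Then $\cO_{S,s}=\cO_{T,t}$, since
both rings consist of the rational functions regular along $V_s$.
Otherwise the image of $V_s$ contains one of the at most $b$ curves of $T$
orthogonal to $\theta$. So $S\dashrightarrow T$ is a local isomorphism at
all but at most $b$ points of $S^\circ$. This proves (a).

For (b), suppose first that $S$ is rational. The surfaces $T$ and the
graphs of $h^m$ in $T\times T$ form bounded families. Hence the isolated
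points of the intersection of the graph with the diagonal have bounded
total length. Every orbit considered in (b) has at most $m$ points, all
of the same multiplicity, and $S\dashrightarrow T$ is a local isomorphism
at one of them. This gives the bound.

If $S$ is not rational, we may work over $\C$. The periodic curves of $T$
are $(-2)$-curves. Contracting them gives a surface $T'\supset S^\circ$
with quotient singularities, on which $h^m$ has only isolated fixed
points. The Lefschetz index of a smooth fixed point is its multiplicity.
That of a singular one is the average of the multiplicities of the lifts
of $h^m$ to a smooth chart, so it is positive. The sum of the indices is
the Lefschetz number, which is at most $24\lambda^m$.
\end{proof}

\section{Smoothness along a long orbit}\label{sect.smooth}

Let $\kappa=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors,
and let $F=W[1/p]\subset\C_p$. The valuation $v$ is normalized by
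$v(p)=1$, and $|\cdot|$ denotes the $p$-adic absolute value or the
corresponding maximum norm.

In this section $\cS$ is a normal, flat, projective $W$-scheme whose
generic fiber $S$ is a geometrically irreducible surface. We fix a
$W$-automorphism $h$ of $\cS$ with dynamical degree $\lambda>1$ on $S$.

\begin{proposition}\label{prop.smooth}
Let $\bar z$ be the reduction of a point $z\in\cS(W)$. Assume that

\smallskip
(i) $\bar z$ lies on no periodic curve of the special fiber;

(ii) $\bar z$ lies on a component $Y$ of the special fiber whose first
return map has dynamical degree $>1$;

(iii) the orbit of $\bar z$ has more than $b(\lambda)$ elements.

\smallskip\noindent
Then $\cS$ is smooth over $W$ at $\bar z$.
\end{proposition}

\begin{lemma}\label{lem.component}
If $Y$ is as in (ii), then $h(Y)=Y$ and $\lambda(h|_Y)=\lambda$.
\end{lemma}

\begin{proof}
Let $a$ be the period of $Y$. Put $\mu=\lambda(h^a|_Y)$ and $Y_j=h^j(Y)$
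for $0\leq j<a$. We use \'etale cohomology with coefficients in
$\overline\Q_q\simeq\C$, for a prime $q\neq p$. Let
$\eta_j^\pm\in H^2(Y_j)$ be the components of an ample class in the
generalized $\mu^{\pm1}$-eigenspaces of $(h^a)^*$. Pulling back to a
resolution of $Y_j$ shows that $\eta_j^+\cdot\eta_j^-\neq0$.

Let $C_j$ be the intersection of $Y_j$ with the union of the other
components. Then $h^a$ acts on $H^2(C_j)$ with finite order, so
$\eta_j^\pm$ vanishes on $C_j$. By Mayer--Vietoris, $\eta_j^\pm$ extends
to a generalized eigenvector in $H^2$ of the special fiber which vanishes
on the other components. By proper base change we may view it as a class
on $\cS$, and pull it back to the minimal resolution $\widetilde S$ of
$S_{\overline F}$.

The trace map commutes with base change \cite[XVIII, 2.9]{SGA4}. So the
degree of a class in $H^4(\cS)$ on the generic fiber is the sum of its
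degrees on the components of the special fiber, weighted by their
multiplicities. On $\widetilde S$ we therefore have
$\eta_i^+\cdot\eta_j^-\neq0$ if and only if $i=j$. Hence $\mu$ is an
eigenvalue of $(h^a)^*$ on $H^2(\widetilde S)$ of multiplicity at least
$a$. The only eigenvalue of modulus $>1$ there is $\lambda^a$, and it is
simple~\cite{Ca14}. Thus $a=1$ and $\mu=\lambda$.
\end{proof}

The next lemma is a form of inversion of adjunction, in the spirit
of~\cite{MSTWW}. We write $R^+$ for the absolute integral closure of a
domain $R$. Bhatt's theorem~\cite{Bh} says that if $(R,\m)$ is an
excellent normal local domain of mixed characteristic, then $R^+/p$ is a
Cohen--Macaulay $R/p$-module. If $\dim R=3$, then $p$ acts injectively on
$H^2_\m(R^+)$, and so $H^2_\m(R^+)=0$.

\begin{lemma}\label{lem.adjunction}
Let $(R,\m)$ be a complete normal local domain of dimension $3$ and mixed
characteristic. Suppose that $I=\sqrt{pR}$ is prime, that $R$ and $A=R/I$
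are regular at all nonmaximal primes containing $I$, and that the
normalization $A'$ of $A$ is regular. Then $A=A'$ and $I$ is principal.
\end{lemma}

\begin{proof}
Let $I^{(j)}$ be the symbolic powers of $I$. Write $pR=I^{(m)}$ and
$Q_j=I^{(j)}/I^{(j+1)}$. Let $U$ be the common punctured spectrum of $A$
and $A'$. The sheaf $Q_1|_U$ is invertible, hence trivial because $A'$ is
regular. Choose a generator $q$. Then $q^j$ generates $Q_j|_U$.

Choose $\varpi\in R^+$ with $\varpi^m=p$, and a prime of $R^+$ above $I$.
The quotient by this prime is $A^+$. Division by $\varpi^j$ maps
$I^{(j)}$ into $R^+$ and induces a map $Q_j\to A^+$. A local generator of
$I$ at a point of $U$ differs from $\varpi$ by a unit. So over $U$ this
map sends $q^j$ to a unit.

Every finite normal extension of the two-dimensional regular ring $A'$ is
free over $A'$, and so contains $A'$ as a direct summand. It follows that
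\[ H^2_\m(Q_j)=H^1(U,Q_j)\longrightarrow H^1(U,A^+)=H^2_\m(A^+) \]
is injective. On the other hand, $H^2_\m(I^{(j)})\to H^2_\m(A^+)$ factors
through $H^2_\m(R^+)=0$. Hence $H^2_\m(I^{(j)})\to H^2_\m(Q_j)$ is zero,
and $H^2_\m(I^{(j+1)})\to H^2_\m(I^{(j)})$ is onto for all $j\geq 0$.

As $I^{(j+m)}=pI^{(j)}$, multiplication by $p$ is onto on
$H^2_\m(I^{(j)})$. This module has finite length, because the reflexive
module $I^{(j)}$ is Cohen--Macaulay off the closed point. So it is zero.
Therefore each $Q_j$ has depth $2$, and $Q_j=\Gamma(U,Q_j)=A'q^j$. For
$j=0$ this gives $A=A'$. If $t\in I$ lifts $q$, then
$I^{(j)}=t^jR+I^{(j+1)}$ for all $j$. Hence $I=tR+pI$, and $I=tR$ by
Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.smooth}]
Consider the points of the special fiber at which $\cS$ or the reduced
special fiber is not regular. They form a closed invariant set of
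dimension at most $1$. By (i), no curve in this set contains $\bar z$.

Let $R=\widehat\cO_{\cS,\bar z}$ and $A=R/\sqrt{pR}$. By excellence, $R$
is normal, and $R$ and $A$ are regular along the punctured spectrum of
$A$. This punctured spectrum is connected by Grothendieck's theorem
\cite[XIII, 2.1]{SGA2}, so $A$ is a domain. Its normalization is the
completed local ring of the normalization of $Y$ at a point over
$\bar z$. That point lies on no periodic curve, and its orbit has more
than $b(\lambda)$ elements. By Lemma~\ref{lem.component} and
Proposition~\ref{prop.bounded}(a), it is smooth.

Lemma~\ref{lem.adjunction} now gives $pR=t^mR$ with $R/tR$ regular. The
point $z$ defines a local $W$-algebra homomorphism $R\to W$. Since $p$ is
a uniformizer of $W$, we get $m=1$.
\end{proof}

\section{A periodic point and a prime}\label{sect.choices}

From here to the end of Section~\ref{sect.conclusion}, we suppose that
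Theorem~\ref{thm.main} fails for $(X,f)$. Thus there is a proper closed
set $B\subset X$ such that every $k$-point outside $B$ has orbit closure
of dimension at most $2$. We may replace $f$ by an iterate. So we assume
that the characteristic polynomial $\chi$ of $f^*$ on $N^1(X)$ vanishes at
no root of unity other than $1$.

Let $K\subset k$ be a finitely generated field of definition. We use the
$p$-adic arc lemma \cite{BGT,Am,Po} at an auxiliary prime $\ell$. After
enlarging $K$ and iterating again, it gives an embedding $K\to\C_\ell$
and an open neighborhood $V\subset X(\C_\ell)$ of a smooth $K$-point with
the following property. For $x\in V$, the map $m\mapsto f^m(x)$ extends
analytically to the closed unit disc. In particular the orbit closure of
$x$ is irreducible. Whenever we enlarge $K$, we extend this embedding.

By a theorem of Xie \cite[Section 3]{Xie2}, cohomological hyperbolicity is
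equivalent to the bigness of $f^*D-D$ for some Cartier divisor $D$. After
replacing $D$ by a multiple, we have
\begin{equation}\label{e.big}
f^*D-D\sim H+E,\qquad \chi(f^*)D\equiv0,
\end{equation}
with $H$ ample and $E$ effective.

\begin{lemma}\label{lem.curves}
Every periodic curve lies in $E$. On a periodic surface not contained in
$E$, the first return map has dynamical degree $>1$. The same holds for
any specialization of $(X,f)$ on which \eqref{e.big} remains valid.
\end{lemma}

\begin{proof}
In the case of a curve not contained in $E$, let $\eta$ be its class. In
the case of a surface not contained in $E$ whose return map has dynamical
degree $1$, let $\eta$ be a nonzero nef class on its resolution fixed by
the return map. Such a class exists by the Perron--Frobenius theorem.

The sequence $(f^j)^*D\cdot\eta$ is periodic and satisfies the linear
recurrence given by $\chi$. So it is constant, and $(H+E)\cdot\eta=0$.
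But $H\cdot\eta>0$ and $E\cdot\eta\geq0$.
\end{proof}

In particular, each iterate of $f$ has finitely many fixed points outside
$E$. Let $Z\not\subset E$ be an irreducible invariant surface. Then
$\lambda(f|_Z)$ is a root of $\chi$, because intersection with $\theta^+$
is a nonzero eigenvector in the dual of $N^1(X)_{\mathbb R}$. So the
constants of Proposition~\ref{prop.bounded} may be taken to be the same
for all such $Z$. Let $b$ denote the first of them.

Enlarge $B$ so that it contains $E$, the singular points of $X$ and the
fixed points of $f$. We take all these data to be defined over $K$. Let
$L/K$ be finite. We call $x\in X(L)$ \emph{admissible} if $x\notin B$ and
some extension $L\to\C_\ell$ of our embedding sends $x$ into $V$. The
orbit closure of an admissible point is a geometrically irreducible
invariant surface over $L$. It is smooth at $x$, since its singular locus
is invariant.

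\begin{lemma}\label{lem.approx}
Let $p\neq\ell$, and let $K\to F$ be an embedding. Every nonempty
$p$-adically open set of smooth points of $X(F)$ contains an admissible
point defined over a finite extension $L\subset F$ of $K$. This point can
be chosen outside any given proper closed subset of $X$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Section 3]{Xie}. Choose a small dense open
set $X_0\subset X$ with a finite \'etale map $\pi$ onto an open subset of
$\mathbb A^n$. After adjoining roots of unity to $K$ inside $F$, the
images under $\pi$ of $V$ and of the given open set both meet $K^n$. By
Hilbert irreducibility with weak approximation, there is $a\in K^n$ in
both images such that $\pi^{-1}(a)=\Spec L$ for a field $L$. This point
has the required embeddings.
\end{proof}

Take the orbit closure of one admissible point, and fix an embedding
$\overline K\subset\C$, with absolute value $|\cdot|_\infty$. The saddle
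periodic points of a complex projective surface automorphism with
$\lambda>1$ are Zariski dense \cite{Ca14,Du}. So we can choose one, say
$y\notin B$, of period $N>b$, in the smooth locus of this surface. It is
an isolated fixed point of $f^N$. After a finite extension, $y$ and its
multipliers are defined over $K$.

Choose an iterate $G$ of $f^N$ such that the eigenvalues
$\alpha_1,\dots,\alpha_n$ of $dG_y$ generate a torsion-free group
$\Lambda\subset K^*$. Number them so that
\begin{equation}\label{e.saddle}
|\alpha_1|_\infty>1>|\alpha_2|_\infty.
\end{equation}
If $\alpha_j\neq1$, write $\alpha_j=\rho_j^{\omega_j}$, where
$\omega_j\geq1$ and $\rho_j\in\Lambda$ is not a proper power in $\Lambda$.
If $\alpha_j=1$, put $\omega_j=1$. Fix an integer $d>\max_j\omega_j$, and
set
\[ \cT=\{\rho_j^a : \alpha_j\neq1,\ a\geq 1,\ a\mid\omega_j\}. \]
Thus $\cT$ consists of the $\tau\in\Lambda\setminus\{1\}$ having a
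positive power among the $\alpha_j$. For $\tau\in\cT$, let $J(\tau)$ be
the set of $j$ such that $\alpha_j$ is a positive power of $\tau$.

Choose local coordinates $x_1,\dots,x_n$ at $y$ such that $x_j$ is a
generalized $\alpha_j$-eigenvector of $G^*$ modulo $\m_y^d$. A
\emph{$\tau$-arc} is a nonzero formal series
$\psi(s)=\sum_{m\geq1}\psi_ms^m$, with $n$ components, such that
$G(\psi(s))=\psi(\tau s)$. This equation reads
\begin{equation}\label{e.recurrence}
(\tau^m-dG_y)\psi_m=P_m(\psi_1,\dots,\psi_{m-1}),\qquad m\geq 1.
\end{equation}
Here each monomial of $P_m$ is a product of entries of at least two
coefficients $\psi_i$, whose indices add up to $m$.

If $J(\tau)$ has one element, \eqref{e.recurrence} shows that the
$\tau$-arc is unique up to rescaling $s$. If its Zariski closure is a
surface, we call that surface \emph{exceptional}. There are finitely many
exceptional surfaces, and they do not cover $X$ because $n\geq3$.

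\begin{lemma}\label{lem.prime}
There are a prime $p\geq7$ different from $\ell$, an embedding $K\to F$,
and a flat projective model $\cX$ of $X$ over $W$ to which $f$ extends as
an automorphism, with the following properties.

\smallskip
(a) Relations \eqref{e.big} hold on the special fiber. The reduction
$\bar y$ of $y$ has period $N$ and lies outside $E$, and
$\widehat\cO_{\cX,\bar y}=W[[x_1,\dots,x_n]]$.

\smallskip
(b) $\Lambda\subset W^*$, and distinct products of fewer than $d$ elements
of $\cT$ (including the empty product) are distinct modulo $p$.

\smallskip
(c) Let $\tau\in\cT$, and let $\psi$ be a $\tau$-arc over $\C_p$ with
$v(\psi_m)\geq1$ for $m<d$. Then $v(\psi_m)\geq m/(2d)$ for all $m$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is a number field. Then (a) and (b) hold at all but
finitely many primes. We impose two more conditions.

For each multiplicatively independent pair $(\tau,\alpha_j)$ with
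$\tau\in\cT$, choose a different large prime $q$. By Kummer theory and
Chebotarev's theorem, there are infinitely many primes of $K$ modulo
which, for each pair, $\tau$ is a $q$-th power and $\alpha_j$ is not. At
these primes
\begin{equation}\label{e.independent}
v(\tau^m-\alpha_j)=0\quad\text{for all $m$ and all independent pairs.}
\end{equation}
Next let $\rho$ be one of the $\rho_j$. Let $r_i$ be its order modulo
$p^i$, and let $u=v(\rho^{r_1}-1)$. Then $r_i=r_1p^{\max(0,i-u)}$. The
product formula gives $u\log p\leq Cr_1$, with $C$ independent of the
prime. So for large $p$,
\begin{equation}\label{e.orders}
\sum_{i\geq1}\frac1{r_i}\leq\frac{2u}{r_1}\leq\frac1{4nd^2}.
\end{equation}

For general $K$, spread everything out over a smooth finitely generated
$\Z$-algebra $R_0$ with fraction field $K$, localized so that (a) and (b)
hold at all its closed points. There is a specialization of $R_0$ to a
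number field which is injective on $\Lambda$~\cite{GrSe}. Choose a prime
of that field as above. This gives a $W$-point of $\Spec R_0$. Since $W$
is uncountable and $R_0$ is smooth, there are injections $R_0\to W$
arbitrarily close to it. A close enough one satisfies
\eqref{e.independent} and \eqref{e.orders}.

It remains to deduce (c), which we do by Siegel's counting
argument~\cite{Si}. For $m\geq d$ the matrix in \eqref{e.recurrence} is
invertible, and its inverse lowers valuations by at most
$\sum_jv(\tau^m-\alpha_j)$. Iterating \eqref{e.recurrence} expresses
$\psi_m$ as a sum over rooted trees. The root has label $m$ and the leaves
have labels $<d$. Every other vertex has a label $\geq d$, which is the
sum of the labels of its two or more children. There are at least $m/d$
leaves. So the term belonging to a tree has valuation at least
$m/d-\sum_{i,j}n_{ij}$, where $n_{ij}$ is the number of vertices with
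label in
\[ R_{ij}=\{l\geq d: v(\tau^l-\alpha_j)\geq i\},\qquad i\geq1. \]
By \eqref{e.independent}, $R_{ij}$ is empty unless $\tau=\rho^a$ and
$\alpha_j=\rho^c$, with $1\leq a<d$ and $|c|<d$. In that case $l\in R_{ij}$
implies $r_i\mid al-c$, where $0<al-c\leq dl$. So the elements of
$R_{ij}$, and the gaps between them, are at least $\beta=r_i/d$.

We claim that a tree with root label $l$ has at most
$\max(0,2l/\beta-1)$ vertices labeled in $R_{ij}$. Let $l_1,\dots,l_t$ be
the labels of the highest such vertices below the root. By induction
their subtrees account for at most $2\sum l_e/\beta-t$ vertices, and
$\sum l_e\leq l$. This suffices if $l\notin R_{ij}$ or $t\geq2$. If
$l\in R_{ij}$ and $t\leq1$, then $l-\sum l_e\geq\beta$, which also
suffices. Hence $n_{ij}\leq2dm/r_i$, and \eqref{e.orders} gives
$\sum n_{ij}\leq m/(2d)$.
\end{proof}

Fix such a prime. The residue class of $\bar y$ in $X(\C_p)$ is the open
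unit polydisc $\D\subset\C_p^n$, with $y=0$. Let $g$ be an iterate of $G$
such that $dg_y\equiv\id\pmod p$.

\section{Invariant surfaces near the periodic point}\label{sect.near}

Let $x\in\D\cap X(F)$ be admissible, with orbit closure $Z$. Let
$\nu\colon\cS\to\cX$ be the normalization of the closure of $Z_F$, and let
$S$ be its generic fiber. The map $f$ lifts to $\cS$. We denote the lift
of $G$ again by $G$, and the lift of $g$ by $\gamma$. Since $Z$ is smooth
at $x$, there is a unique $z\in\cS(W)$ above $x$.

As $\nu$ is finite, Lemmas~\ref{lem.curves} and~\ref{lem.prime}(a) show
that the hypotheses of Proposition~\ref{prop.smooth} hold. So
$\widehat\cO_{\cS,\bar z}=W[[t_1,t_2]]$. The residue class of $\bar z$ in
$S(\C_p)$ is an open unit bidisc $\Omega$, and $\nu\colon\Omega\to\D$ is
given by power series $\nu_1,\dots,\nu_n\in W[[t_1,t_2]]$. \emph{All
constants below are independent of $x$.}

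\begin{lemma}\label{lem.lift}
Let $\psi$ be an analytic map from a closed disc over $\C_p$ to $\D\cap Z$
whose image is not contained in the singular locus of $Z$. Then $\psi$
lifts uniquely to $S$, and the image of the lift lies in one residue
class. Uniqueness also holds for formal arcs not contained in the singular
locus.
\end{lemma}

\begin{proof}
Rescale the disc to have radius $1$. Let $\Spec C$ be a neighborhood of
$\bar y$ in the closure of $Z_F$, and let $C'$ be the normalization of
$C$. Then $\psi$ gives a homomorphism $C\to\cO_{\C_p}\langle s\rangle$
whose reduction $C\to\kappa[s]$ has image $\kappa$. By hypothesis, some
$c\in C$ with $cC'\subset C$ has nonzero image. So the homomorphism
extends uniquely to $C'$, with values in the fraction field. The same
argument gives uniqueness for formal arcs.

The ring $\cO_{\C_p}\langle s\rangle$ is integrally closed, so it contains
the image of $C'$. The reduction of this image is algebraic over $\kappa$,
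hence equal to $\kappa$.
\end{proof}

\begin{lemma}\label{lem.schwarz}
The map $\gamma$ preserves $\Omega$. If $w\in\Omega$ and
$v(\nu(w))\geq1/2$, then $v(\gamma(w)-w)\geq1/4$.
\end{lemma}

\begin{proof}
Rescale the ball $\{v\geq1/2\}\subset\D$ to the unit ball. In these
coordinates $g\equiv\id\pmod{p^{1/2}}$. Following~\cite{Po}, put
\[ g^s=\sum_{m\geq0}\binom sm(g^*-1)^m(\id). \]
For $v(s)\geq-1/4$, the $m$-th term has valuation at least
$m/2-m/4-m/(p-1)\geq m/12$. So $s\mapsto g^s(\nu(w))$ is an analytic map
from the disc $\{v(s)\geq-1/4\}$ to the ball. It interpolates the
$g$-orbit of $\nu(w)$, and hence its image lies in $Z$.

Suppose that $Z$ is smooth at $\nu(w)$. By Lemma~\ref{lem.lift} this map
lifts to $\Omega$, with values $w$ at $s=0$ and $\gamma(w)$ at $s=1$.
Taking $w=z$ shows that $\gamma$ fixes $\bar z$. The inequality follows
from the Schwarz lemma, and extends to the remaining $w$ by continuity.
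\end{proof}

No periodic curve passes through $\bar z$. So for $m\geq1$, the two
components of $\gamma^m-\id$ and $p$ form a regular sequence in
$W[[t_1,t_2]]$. Hence
\[ A_m=W[[t_1,t_2]]/(\gamma^m-\id) \]
is a nonzero finite free $W$-module. Its rank is the number of fixed
points of $\gamma^m$ in $\Omega$, counted with multiplicity. These points
map outside $E$, and their $f$-orbits have at least $N$ elements. By
Proposition~\ref{prop.bounded}(b), the rank is at most a constant $e_m$.
It follows that
\begin{equation}\label{e.loj}
\min_{w_0\in\Omega,\ \gamma^m(w_0)=w_0}|w-w_0|
\leq|\gamma^m(w)-w|^{1/e_m}\qquad\text{for all }w\in\Omega.
\end{equation}
To see this, choose a linear form $t$ over $W$ with
$|t(w)-t(w_0)|=|w-w_0|$ for all these $w_0$. Let $Q$ be the characteristic
polynomial of $t$ on $A_m$. Its roots are the $t(w_0)$, and $Q(t)$ lies in
the ideal $(\gamma^m-\id)$. Evaluating at $w$ gives \eqref{e.loj}.

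The next lemma depends on the fact that $W$ is unramified.

\begin{lemma}\label{lem.degree}
The ideal $(\bar\nu_1,\dots,\bar\nu_n)$ has colength at most $e=4e_1^2$ in
$\kappa[[t_1,t_2]]$.
\end{lemma}

\begin{proof}
We have $t_i^{e_1}\in(p,\gamma-\id)$. So by Lemma~\ref{lem.schwarz},
\begin{equation}\label{e.proper}
v(\nu(w))\geq1/2\quad\Longrightarrow\quad v(w)\geq1/(4e_1).
\end{equation}
Let $\bar u\in\kappa[[s]]^2$ be an arc of finite order $a\geq1$. Suppose
that $\bar\nu\circ\bar u$ has order at least $a'=2e_1a+1$. Lift $\bar u$
to an arc $u\in W[[s]]^2$ of order $a$, and evaluate it at a point with
$v(s)=1/(2a')$. The coefficients of $\nu\circ u$ in degrees below $a'$ are
divisible by $p$. So the point $w=u(s)$ satisfies $v(\nu(w))\geq1/2$,
while $v(w)=a/(2a')<1/(4e_1)$. This contradicts \eqref{e.proper}.

By the valuative criterion, $(t_1,t_2)^{2e_1}$ is thus integral over
$(\bar\nu_1,\dots,\bar\nu_n)$. So the Hilbert--Samuel multiplicity of the
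latter ideal is at most $4e_1^2$. In a regular local ring, colength is at
most multiplicity.
\end{proof}

\begin{proposition}\label{prop.tv}
There are constants $\varepsilon,c>0$ with the following property. If
$|x|\leq\varepsilon$, then there is $z_0\in\Omega$ with
\[ \nu(z_0)=y,\qquad G(z_0)=z_0,\qquad |z-z_0|\leq|x|^c. \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.degree}, $W[[t_1,t_2]]/(\nu_1,\dots,\nu_n)$ is generated
by $e$ elements over $W$. So there are monic polynomials $Q_1,Q_2$ of
degree $e$ over $W$ with $Q_i(t_i)\in(\nu_1,\dots,\nu_n)$. For all $j$ we
have $|\nu(\gamma^j(z))|=|g^j(x)|\leq|x|$. Hence the $i$-th coordinate of
$\gamma^j(z)$ lies within $|x|^{1/e}$ of a root of $Q_i$.

Since $\gamma$ is an isometry of $\Omega$, the pigeonhole principle gives
$1\leq m\leq e^2$ with $|\gamma^m(z)-z|\leq|x|^{1/e}$. By \eqref{e.loj},
there is a fixed point $z_0$ of $\gamma^m$ with $|z-z_0|\leq|x|^c$, for a
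constant $0<c\leq1$. Then $\nu(z_0)$ is a fixed point of $g^m$ of norm at
most $|x|^c$. The maps $g^m$ with $1\leq m\leq e^2$ have finitely many
fixed points in $\D$. So $\nu(z_0)=y$ if $\varepsilon$ is small.

The points of $S$ above $y$ correspond bijectively to the formal branches
of $Z$ at $y$. The ideal in $\C_p[[x_1,\dots,x_n]]$ of the branch given by
$z_0$ is invariant under a power of $G^*$. On each jet space
$\C_p[[x_1,\dots,x_n]]/\m^j$, the eigenvalues of $G^*$ generate a
torsion-free group. So the Zariski closure of the group generated by $G^*$
is connected, and does not change when $G^*$ is replaced by a power.
Therefore the ideal is $G^*$-invariant, and $G(z_0)=z_0$.
\end{proof}

\section{Conclusion of the proof of Theorems~\ref{thm.main}
and~\ref{thm.four}}\label{sect.conclusion}

The map $g$ has finitely many fixed points $y'=(y'_1,\dots,y'_n)$ in $\D$.
So we can choose $\xi\in(\kappa^*)^n$ such that
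\begin{equation}\label{e.generic}
\xi_j^{\omega_l}/\xi_l^{\omega_j}\ \text{ is not the residue of }\
(y'_j)^{\omega_l}/(y'_l)^{\omega_j},
\end{equation}
for all such $y'$ and all $j\neq l$ for which the second ratio is a unit.
Let $M$ be a large integer. By Lemma~\ref{lem.approx}, there is an
admissible point $x\in\D\cap X(F)$, on no exceptional surface, whose
coordinates satisfy
\begin{equation}\label{e.x}
x_j/p^{M\omega_j}\in W^*\ \text{ has residue }\xi_j\qquad(1\leq j\leq n).
\end{equation}
In particular $|x|\leq|p|^M$, so Proposition~\ref{prop.tv} applies. Let
$\tau_1,\tau_2$ be the eigenvalues of $dG$ at $z_0\in S$. They are
algebraic over $K$. We extend $|\cdot|_\infty$ from $K$ to its algebraic
closure in $\C_p$.

\begin{lemma}\label{lem.saddle}
If $M$ is large, then $|\tau_1|_\infty>1>|\tau_2|_\infty$ for a suitable
numbering.
\end{lemma}

\begin{proof}
Fix an integer $d'\geq d$ with $cd'>d$. Let $\phi$ be a polynomial over
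$K$ representing the component of $x_1$ in the generalized
$\alpha_1$-eigenspace of $G^*$ modulo $\m_y^{d'}$. Then $\phi-x_1$ has
order at least $d>\omega_1$. So $v(\phi(x))=M\omega_1$ for large $M$.

Suppose that $|\tau_1|_\infty,|\tau_2|_\infty\leq1$. By \eqref{e.saddle},
$\alpha_1$ is then not an eigenvalue of $G^*$ on jets at $z_0$. Hence
$\phi\circ\nu$ vanishes to order $d'$ at $z_0$. This gives
$v(\phi(x))\geq cd'M-C$, where $C$ depends only on $\phi$. For large $M$
we have a contradiction. The same argument with $\alpha_2$ shows that
$|\tau_i|_\infty<1$ for some $i$.
\end{proof}

By the lemma, $\tau_i^m\notin\{\tau_1,\tau_2\}$ for $m\geq2$. Solving the
analogue of \eqref{e.recurrence} on $S$, we obtain formal arcs $u_1,u_2$ at
$z_0$ with
\[ G(u_i(s))=u_i(\tau_is),\qquad u_i'(0)\neq0. \]
As $\nu$ is finite, $\nu\circ u_i$ is a $\tau_i$-arc. Its Zariski closure
is irreducible and $G$-invariant, and contains $y\notin E$. By
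Lemma~\ref{lem.curves} it is not a curve, so it is $Z$.

\begin{lemma}\label{lem.tau}
For $i=1,2$ we have $\tau_i\in\cT$, and $J(\tau_i)$ has at least two
elements.
\end{lemma}

\begin{proof}
Put $\psi=\nu\circ u_i$. If $\psi_m\neq0$, then by \eqref{e.recurrence}
either $\tau_i^m$ is one of the $\alpha_j$, or $m$ is a sum of smaller
indices of nonzero coefficients. By induction $\tau_i^m\in\Lambda$, and
for the least such $m$ the first alternative holds.

These indices $m$ have no common factor. Indeed, $\psi(\zeta s)=\psi(s)$
implies $u_i(\zeta s)=u_i(s)$ by Lemma~\ref{lem.lift}, and hence
$\zeta=1$. So $\tau_i\in\Lambda$, and therefore $\tau_i\in\cT$. The last
assertion holds because $Z$ is not exceptional.
\end{proof}

The map $G$ fixes $z_0$, so it acts on $W[[t_1,t_2]]$. By
Lemma~\ref{lem.prime}(b), $\tau_i\not\equiv1\pmod p$. So $z_0$ is defined
over $W$ by Hensel's lemma, and we take it as the origin. Again by
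Lemma~\ref{lem.prime}(b), $W[[t_1,t_2]]/(t_1,t_2)^d$ is the direct sum of
the generalized eigenspaces of $G^*$. We may thus choose the coordinates
so that $t_i$ is a generalized $\tau_i$-eigenvector in this quotient.

Modulo $(t_1,t_2)^d$, the series $\nu_j$ is then a combination of
nonconstant monomials $t_1^at_2^{a'}$ with $\tau_1^a\tau_2^{a'}=\alpha_j$.
For $j\in J(\tau_i)$, write $\alpha_j=\tau_i^{m_j}$. Then
$\omega_j=a_im_j$ for a positive integer $a_i$ independent of $j$, and
$m_j<d$. By Lemma~\ref{lem.saddle}, every monomial with eigenvalue
$\tau_i^{m_j}$ is divisible by $t_i^{m_j}$. So there are $c_j\in W$ with
\begin{equation}\label{e.form}
\nu_j\in t_i^{m_j}\big(c_j+(t_1,t_2)\big)+(t_1,t_2)^d
\qquad\text{for }j\in J(\tau_i).
\end{equation}

\begin{lemma}\label{lem.unit}
For each $i$, some $c_j$ with $j\in J(\tau_i)$ is a unit.
\end{lemma}

\begin{proof}
By symmetry, take $i=1$. Comparing eigenvalues, we may rescale $s$ so that
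$u_1(s)\equiv(s,0)$ modulo $s^d$. Modulo $s^d$, the $j$-th component of
$\psi=\nu\circ u_1$ is then $c_js^{m_j}$ if $j\in J(\tau_1)$, and zero
otherwise.

Suppose that all these $c_j$ lie in $pW$. By Lemma~\ref{lem.prime}(c),
$\psi$ converges on the disc $\{v(s)\geq-1/(4d)\}$ and maps it into
$\D\cap Z$. By Lemma~\ref{lem.lift}, $u_1$ converges on the same disc and
maps it into $\Omega$. This disc has radius greater than $1$, and
$|u_1'(0)|=1$. This contradicts the Schwarz lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We evaluate \eqref{e.form} at two points of $\Omega$.

The first is $z=(z_1,z_2)$, for which $\nu(z)=x$. Choose $i$ with
$|z_i|=|z|$, and $j\in J(\tau_i)$ with $c_j$ a unit. Then
$|x_j|=|z|^{m_j}$, so $|z|=|p|^{Ma_i}\leq|p|^M$. Hence the terms in
$(t_1,t_2)^d$ have valuation at least $Md$ at $z$, which exceeds every
$M\omega_j$.

Now let $i$ be either index. Applying \eqref{e.form} with a unit $c_j$
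shows that $z_i=p^{Ma_i}\zeta_i$ with $\zeta_i\in W^*$. By \eqref{e.x} and
\eqref{e.form}, we get $\xi_j=\bar c_j\bar\zeta_i^{m_j}$ for every
$j\in J(\tau_i)$. So all these $c_j$ are units. Since
$m_j\omega_l=m_l\omega_j$,
\begin{equation}\label{e.slopes}
\bar c_j^{\,\omega_l}/\bar c_l^{\,\omega_j}
=\xi_j^{\omega_l}/\xi_l^{\omega_j}
\qquad\text{for }j,l\in J(\tau_i),\quad i=1,2.
\end{equation}

The second point is another fixed point of $\gamma$. Write $g=G^r$. The
eigenvalues $\tau_1^r,\tau_2^r$ of $d\gamma$ at $z_0$ differ from $1$, so
$z_0$ is a simple fixed point. They are congruent to $1$ modulo $p$,
because $\tau_i\in\Lambda$ and $dg_y\equiv\id$. So $A_1$ has rank at least
$2$, and $\gamma$ has a fixed point $w=(w_1,w_2)\neq0$ in $\Omega$.

The point $y'=\nu(w)\in\D$ is fixed by $g$. Choose $i$ with $|w_i|=|w|$.
By \eqref{e.form}, $y'_j/w_i^{m_j}$ is a unit with residue $\bar c_j$ for
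every $j\in J(\tau_i)$. By Lemma~\ref{lem.tau}, there are two distinct
indices $j,l\in J(\tau_i)$. For these, \eqref{e.slopes} shows that
$(y'_j)^{\omega_l}/(y'_l)^{\omega_j}$ is a unit with residue
$\xi_j^{\omega_l}/\xi_l^{\omega_j}$. This contradicts \eqref{e.generic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.four}]
An automorphism with $k(X)^f=k$ has only finitely many periodic
hypersurfaces \cite{BRS,Ca10}. The irreducible components of an orbit
closure are permuted cyclically by $f$. So every point whose orbit closure
has dimension $3$ lies on one of these hypersurfaces. By
Theorem~\ref{thm.main}, the points outside them whose orbit closure has
dimension at least $3$ are Zariski dense. All of these have dense orbits.
\end{proof}

\section{Consequences and examples}

\begin{cor}\label{cor.degrees}
Conjecture~\ref{conj} holds for every automorphism of a projective
fourfold over $\overline\Q$ whose dynamical degrees $\lambda_1$,
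$\lambda_2$, $\lambda_3$ are not all equal.
\end{cor}

\begin{proof}
If $\lambda_3<\lambda_1$, this is proved in~\cite{MX}. If
$\lambda_1<\lambda_3$, apply that result to $f^{-1}$, which has the same
orbit closures as $f$. If $\lambda_1=\lambda_3$, then $\lambda_2>\lambda_1$
by the log-concavity of dynamical degrees. So $f$ is cohomologically
hyperbolic, and Theorem~\ref{thm.four} applies.
\end{proof}

\begin{cor}
Let $X$ be a geometrically irreducible projective fourfold over a number
field $K$. If $X_{\overline K}$ has a cohomologically hyperbolic
automorphism, then $X(L)$ is Zariski dense for some finite extension
$L/K$.
\end{cor}

\begin{proof}
Take for $L$ a field of definition of the automorphism and of a point with
dense orbit.
\end{proof}

The following examples show that the invariant surfaces avoided in
Theorem~\ref{thm.main} can be plentiful.

\begin{example}\label{ex1}
Let $h$ be an automorphism of a projective surface $S$ with
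$\lambda(h)=\lambda>1$, and let $f=h\times h$ act on $X=S\times S$. The
dynamical degrees of $f$ are $1,\lambda,\lambda^2,\lambda,1$. The graphs of
the iterates $h^m$ are invariant surfaces. Their degrees are unbounded,
their union is Zariski dense, and on each of them $f$ has dynamical degree
$\lambda=\lambda_1(f)$.
\end{example}

\begin{example}\label{ex2}
In Example~\ref{ex1}, let $S=C\times C$, where $C$ is an elliptic curve of
rank one over $\Q$. Let $h\in\mathrm{SL}_2(\Z)$ have trace greater than
$2$. Then $S(\Q)\otimes\Q$ is a line over the quadratic field $\Q[h]$. So
every $(P,P')\in X(\Q)$ satisfies a relation
$\varphi(P)+\varphi'(P')=0$, with $\varphi,\varphi'\in\Z[h]$ not both
zero. This relation defines an invariant closed set of dimension $2$.
Thus $X(\Q)$ is Zariski dense, but no rational point has a dense orbit.
In Theorems~\ref{thm.four} and~\ref{thm.main} one must therefore allow an
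extension of the field of definition.
\end{example}

\end{document}
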